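\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\calR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defect}{\mathrm{def}}
\newcommand{\poly}{\mathrm{poly}}

\title{Tractable Committee Scoring Rules:\\ Dichotomies and Optimal Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We classify the complexity of winner determination for two broad
  classes of committee scoring rules, assuming the Exponential Time
  Hypothesis for circuits. The first class consists of all rules whose
  integer scores do not depend on the number of candidates. The second
  consists of all decomposable rules, and hence all OWA-based ones,
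  with polynomially scaled scores. For each such rule we determine the
  exponent of the optimal running time, up to a constant factor. It
  follows that a rule in the second class is polynomial-time
  computable exactly if each of its scoring functions is either almost
  weakly separable or almost constant, in a precise sense. We also
  characterize the polynomial-time computable rules of the first class
  that satisfy the fixed-majority criterion, closing a gap left by
  Faliszewski, Skowron, Slinko, and Talmon. All our lower bounds come
  from one reduction, which is formulated for arbitrary committee
  scoring functions.
\end{abstract}

\section{Introduction}

Under a committee scoring rule~\cite{efss}, each of $n$ voters ranks
$m$ candidates and awards points to every size-$k$ committee,
according to the positions of its members. The committees with the
most points win. These rules include SNTV, Bloc, $k$-Borda, the
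Chamberlin--Courant rule, and ordinal variants of Proportional
Approval Voting. Their axiomatic theory is well developed. There is a
characterization in the style of Young for the rules that rank
committees~\cite{sfs}, and there are characterizations of the main
subclasses~\cite{plurality,hierarchy}. Their complexity, in contrast,
has been studied one family at a time. In this paper we address the
general question: \emph{Which committee scoring rules can be computed
  efficiently?}

The obvious examples are the weakly separable rules, where the score
of a committee is the sum of the scores of its members. One might
guess that there are no others. However, in their study of multiwinner
analogues of Plurality, Faliszewski, Skowron, Slinko, and
Talmon~\cite{plurality} found that the Perfectionist rule, under which
a voter gives a point only to his or her favorite committee, is easy
as well. They went on to examine the top-$k$-counting rules, where a
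voter awards $g_k(x)$ points to a committee with $x$ members among his
or her top $k$ candidates. They gave a polynomial-time algorithm for
the case where $g_k$ is linear up to $k-O(1)$, and an NP-hardness
proof for the case where $g_k$ is convex, polynomially bounded, and
stops being linear before $k-\Omega(k)$. They pointed out the gap
between these results. Further easy rules are known, some of which are
not OWA-based~\cite{hierarchy}.

We obtain the following main results. The algorithms are deterministic
and unconditional, while the lower bounds rely on the hypothesis stated
in Section~\ref{sec:prelim}.
\begin{enumerate}
\item We classify \emph{all} committee scoring rules whose integer
  scores do not depend on~$m$ (Theorem~\ref{thm:independent}). For
  each $k$, such a rule has an integer \emph{defect} $\defect(k)$, and
  the optimal running time is $(nm)^{\Theta(1+\defect(k))}$. In
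  particular, a top-$k$-counting rule of this kind is polynomial-time
  computable if and only if $g_k$ is linear up to $k-O(1)$. No
  convexity and no polynomial bound on the scores are needed. This
  identifies the tractable rules of this kind that satisfy the
  fixed-majority criterion (Corollary~\ref{cor:majority}).

\item We classify all decomposable rules with polynomially scaled
  scores, allowing arbitrary dependence on $m$ and $k$
  (Theorem~\ref{thm:decomposable}). Decomposable rules form the
  largest proper subclass in the hierarchy of committee scoring
  rules~\cite{hierarchy}. They include the OWA-based,
  representation-focused, and top-$k$-counting ones. The optimal
  running time is $(nm)^{\Theta(\kappa)}$, where $\kappa$ is an
  explicit function of three statistics of the scoring function.

\item It follows that there are just two reasons why such a
  decomposable rule can be easy (Corollary~\ref{cor:dichotomy}). Its
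  scoring function may be additive apart from polynomially many
  exceptions, as for Perfectionist. Or it may be constant apart from
  polynomially many bonuses and a sufficiently sparse set of
  penalties. For the second reason, the $k$-Approval
  Chamberlin--Courant rule is easy when $m=O(k)$. For $k$-Approval
  PAV, on the other hand, exhaustive search is optimal up to a
  polynomial throughout the range $m\ge 2k$.
\end{enumerate}

Earlier hardness results concern particular rules or families. They
cover the Chamberlin--Courant rule~\cite{prz,lb,bsu}, PAV~\cite{aziz},
and many OWA-based rules~\cite{sfl}; see also the fine-grained bounds
of Sornat, Vassilevska Williams, and Xu~\cite{svx}. Proofs for
approval ballots are free to choose how many candidates a voter
approves, and so do not transfer to a prescribed scoring
function~\cite{plurality}. For single-winner scoring rules, there are
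classifications of manipulation~\cite{hh} and of the possible winner
problem~\cite{bd}, but there the winners themselves are always easy to
find.

The main difficulty is that we have to build elections for a scoring
function about which we know almost nothing. A vote added for one
purpose also affects exponentially many committees in unknown ways. We
therefore design \emph{distributions} over votes, whose symmetry
cancels the unwanted effects in expectation, and then sample from
them. Monotonicity of the scoring function lets us fix a part of the
winning committee. One failure of additivity then lets us encode a
maximum cut problem in the remaining part.

\section{Preliminaries}\label{sec:prelim}

We write $[t]=\{1,\ldots,t\}$, and all logarithms are binary. We
assume that $1\le k<m$.

\paragraph{Committee Scoring Rules.}
A \emph{position set} is a size-$k$ subset $I=\{i_1<\cdots<i_k\}$ of
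$[m]$. It \emph{dominates} $J=\{j_1<\cdots<j_k\}$ if $i_t\le j_t$ for
all $t$. Replacing an element of $J$ with a smaller one gives a set
that dominates $J$. A function $f$ on position sets is
\emph{monotone}, or is a \emph{committee scoring function}, if
$f(I)\ge f(J)$ whenever $I$ dominates $J$. A family $(f_{m,k})$ of
such functions defines a rule $\calR_f$. A voter who ranks the members
of a committee on the positions $I$ gives it $f_{m,k}(I)$ points, and
the committees with the highest total win. By \emph{winner
  determination} we mean the task of finding some winning committee.

We call $f$ \emph{additive} if $f(I)=\sum_{i\in I}\gamma(i)$ for some
$\gamma\colon[m]\to\mathbb{R}$. Monotone additive functions define the
weakly separable rules. We call $f$ \emph{decomposable} if
$f(I)=\sum_{t=1}^k\gamma_t(i_t)$, and \emph{top-$k$-counting} if
$f(I)=g(|I\cap[k]|)$ with $g(0)=0$. The OWA-based functions are the
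decomposable ones with $\gamma_t=\lambda_t\gamma$. The
Chamberlin--Courant rule uses $f(I)=m-i_1$. Bloc, Perfectionist,
$\alpha_k$-CC, and $\alpha_k$-PAV are top-$k$-counting, with $g(x)$
equal to $x$, $\mathbf{1}[x=k]$, $\min(x,1)$, and
$1+\frac12+\cdots+\frac1x$, respectively.

A rule satisfies the \emph{fixed-majority criterion} if a committee
wins uniquely whenever its members fill the top $k$ positions of more
than half of the votes.

\paragraph{Complexity Assumption.}
By \emph{ETH} we mean the following circuit form of the Exponential
Time Hypothesis~\cite{ipz}: There is a $c>0$ such that, for all large
enough $N$, circuits that decide satisfiability of 3-CNF formulas with
$N$ variables have size at least $2^{cN}$. We use this form because a
rule may be nontrivial only for a sparse set of pairs $(m,k)$.

We reduce from \textsc{Colored Max-Cut}, where we are given a simple
graph with a proper $3$-coloring and seek a maximum cut. Under ETH
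there is a $c_0>0$ such that, for all large enough $N$, this problem
needs circuits of size $2^{c_0N}$ on $N$-vertex graphs. Indeed, by the
Sparsification Lemma~\cite{ipz}, ETH implies an exponential lower
bound for formulas with linearly many clauses. The textbook reduction
to maximum cut in multigraphs has linear size~\cite[Chapter~9]{pap}.
Finally, replacing each edge with a path of length three gives a
simple $3$-colored graph, and increases the maximum cut by exactly
twice the number of edges.

\section{A Reduction for Committee Scoring Rules}\label{sec:reduction}

In this section $f$ is a committee scoring function for given $m$
and~$k$. For $B\ge1$, we say that $f$ is \emph{$B$-bounded} if
$\max f-\min f\le B$ and moving one member to an adjacent free
position changes $f$ either by zero or by at least one. For example,
this holds if $f$ takes values in $\{0,\ldots,B\}$.

\subsection{Windows and Interactions}

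Our reduction needs two things from $f$. The first is a place where
$f$ is noticeably nonconstant.

\begin{definition}
  For $0\le i\le k$ and $0\le j\le m-k$, the \emph{window} $(i,j)$
  consists of the position sets that contain the first $i$ positions
  and none of the last $j$. Its \emph{dispersion} is
  $\Pr[f(I)\ne f(I')]$, where $I$ and $I'$ are drawn from the window
  uniformly and independently.
\end{definition}

The second is a place where $f$ is not additive.

\begin{definition}\label{def:interaction}
  Let $K,L\ge2$. An \emph{interaction of shape $(K,L)$} consists of
  four distinct positions $p_1,\ldots,p_4$ and two disjoint sets $P$
  and $I_0$ of other positions, with $|P|=K+L-4$ and $|I_0|=k-K$, that
  satisfy the following condition. If $J$ is the union of $I_0$ and a
  uniformly random $(K-2)$-subset of $P$, then
  \begin{align*}
    \Delta(J)={}&f(J\cup\{p_1,p_3\})-f(J\cup\{p_1,p_4\})\\
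    &-f(J\cup\{p_2,p_3\})+f(J\cup\{p_2,p_4\})
  \end{align*}
  satisfies $|\E\,\Delta(J)|\ge1$.
\end{definition}

Thus an interaction leaves $K$ members and $L$ nonmembers free to
move. It can always be \emph{shrunk} to any shape $(K',L')$ with
$2\le K'\le K$ and $2\le L'\le L$. To decrease $K$ we move a position
from $P$ to $I_0$, and to decrease $L$ we delete a position from $P$.
If this position is chosen at random, then $\E\,\Delta$ is preserved
on average, so some choice does not decrease its absolute value.

\subsection{Fixing a Part of the Committee}

We start with a simple consequence of monotonicity.

\begin{lemma}\label{lem:promotion}
  Fix a window $(i,j)$ and a set $Y\subseteq\{i+1,\ldots,m-j\}$. Let
  $I$ be uniform among the position sets with a prescribed
  intersection with $[i]\cup Y\cup\{m-j+1,\ldots,m\}$. Let $I^*$ be
  uniform among the sets in the window that have the same intersection
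  with $Y$, and suppose that such sets exist. Then
  $\E\,\varphi(I)\le\E\,\varphi(I^*)$ for every monotone $\varphi$.
\end{lemma}

\begin{proof}
  Call the positions with no prescription \emph{middle} ones. As long
  as possible, move a member from the last $j$ positions to a free
  position in $[i]$. If $[i]$ is still not full, fill it with
  uniformly random middle members. If the last $j$ positions are still
  not empty, move their members to uniformly random free middle
  positions. Both operations are possible because $I^*$ exists. The
  resulting set dominates $I$, and its middle part is uniform, so it
  is distributed as $I^*$.
\end{proof}

Given a partition of the candidates into sets $A$, $Z$, and $O$, we
call a size-$k$ committee $S$ \emph{admissible} if
$A\subseteq S\subseteq A\cup Z$. The next lemma shows that one window
suffices to penalize all the inadmissible committees, without
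distinguishing between the admissible ones.

\begin{lemma}\label{lem:forcing}
  Let $f$ be $B$-bounded, let the window $(i,j)$ have dispersion at
  least $\delta>0$, and let $|A|>i$ and $|O|>j$. There are two
  distributions over votes with the following properties.
  \begin{enumerate}
  \item Under each of them, every admissible committee has the highest
    expected score.
  \item For every inadmissible committee, under at least one of them
    its expected score is lower than that of the admissible ones by at
    least $\delta/(2m^4)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $I$ be uniform in the window. For $i<p\le m-j$, put
  $a_p=\E[f(I)\mathbf{1}[p\in I]]$. For $i<p<m-j$, let $\tau_p$
  exchange the positions $p$ and $p+1$. Pairing $I$ with $\tau_pI$ and
  using monotonicity, we get
  \[
    a_p-a_{p+1}=\tfrac12\E\,|f(I)-f(\tau_pI)|
    \ge\tfrac12\Pr[f(I)\ne f(\tau_pI)].
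  \]
  Every permutation of $\{i+1,\ldots,m-j\}$ is a product of at most
  $m^2$ of the exchanges $\tau_p$, each of which preserves the
  distribution of $I$. A random permutation turns $I$ into an
  independent copy. Hence the union bound gives
  $\delta\le2m^2(a_{i+1}-a_{m-j})$. Let $\bar a$ be the average of the
  nonincreasing sequence $(a_p)$. Then both $a_{i+1}-\bar a$ and
  $\bar a-a_{m-j}$ are at least $\delta/(2m^3)$.

  The probability $\rho=\Pr[p\in I]$ does not depend on $p$, and
  $0<\rho<1$ because $\delta>0$. Moreover, $\bar a=\rho\,\E f(I)$.
  Therefore
  \begin{equation}\label{eq:gap}
    \E[f(I)\mid p\in I]-\E[f(I)\mid p\notin I]
    =\frac{a_p-\bar a}{\rho(1-\rho)}.
  \end{equation}
  This is at least $\delta/(2m^3)$ for $p=i+1$, and at most
  $-\delta/(2m^3)$ for $p=m-j$.

  In the first distribution, we put a uniformly random sequence of
  $i+1$ distinct members of $A$ on the first $i+1$ positions, and $j$
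  fixed members of $O$ on the last $j$ positions. The remaining
  candidates are ordered uniformly at random. Every admissible
  committee has expected score $F_1=\E[f(I)\mid i+1\in I]$. Now
  consider an arbitrary committee $S$ and condition on the random
  sequence. By Lemma~\ref{lem:promotion} with $Y=\{i+1\}$, the
  expected score of $S$ is at most $F_1$ if the candidate on position
  $i+1$ belongs to $S$. Otherwise it is at most
  $\E[f(I)\mid i+1\notin I]\le F_1-\delta/(2m^3)$. If
  $A\not\subseteq S$, then the latter case has probability at least
  $1/m$.

  In the second distribution, we put $i$ fixed members of $A$ first, a
  random sequence of $j+1$ members of $O$ last, and the others in
  between, in a uniformly random order. The same argument, with
  $Y=\{m-j\}$ and with~\eqref{eq:gap} for $p=m-j$, penalizes every
  committee that intersects $O$.
\end{proof}

\subsection{Encoding a Cut}

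We are ready to prove our main technical result. As is usual in lower
bounds of the form $m^{\Omega(k)}$~\cite{chkx}, a candidate will
represent an assignment to a group of variables.

\begin{theorem}\label{thm:reduction}
  Assume ETH. There are absolute constants $c_1,C>0$ such that the
  following holds. Let $f$ be a $B$-bounded committee scoring function
  with an interaction of shape $(K,L)$. Suppose that some window
  $(i,j)$ with $i\le k-K$ and $j\le m-k-L$ has dispersion at least
  $\delta>0$. Then, for some $n\le(mB/\delta)^C$, every circuit for
  winner determination under $f$ with $n$ voters has size at least
  \[
    \binom{K+L}{K}^{c_1}\Big/\,(mB/\delta)^C .
  \]
\end{theorem}

\begin{proof}
  Let $r=\min(K,L)$ and $N=\lfloor\frac18\log\binom{K+L}{K}\rfloor$.
  If $r<8$, or if $N$ is below any fixed constant, then the bound is
  trivial for $c_1\le1$ and large enough $C$. Otherwise, we give a
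  randomized reduction from \textsc{Colored Max-Cut} on an $N$-vertex
  graph $G$.

  \medskip\noindent\emph{Candidates.}
  Put $R=r-1$, $s=\lfloor\log\frac{K+L-2}{R}\rfloor\ge1$, $q=2^s$, and
  $M=Rq$. Since $\frac{K+L}{r}\le\frac{K+L-2}{r-1}<2^{s+1}$, we have
  \[
    \log\binom{K+L}{K}\le r\log\frac{3(K+L)}{r}\le4rs ,
  \]
  and so $N\le rs/2\le(R-3)s$. Thus we can split the three color
  classes into at most $R$ independent sets of size at most $s$. After
  adding isolated vertices, we have exactly $R$ independent sets of
  size $s$, which we call \emph{groups}. For each group $g$ and each
  assignment $\alpha\colon g\to\{-1,1\}$, we create a candidate
  $(g,\alpha)$. Let $Z_g$ be the set of these $q$ candidates, and let
  $Z=\bigcup_gZ_g$.

  Let $(K',L')=(R,M-R)$ if $K\le L$, and $(K',L')=(M-R,R)$ otherwise.
  Then $2\le K'<K$ and $2\le L'<L$. We shrink the interaction to the
  shape $(K',L')$. Exchanging $p_1$ and $p_2$ if necessary, we have
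  $\E\,\Delta\ge1$. We add a set $A$ of $k-K'>i$ candidates and a set
  $O$ of $m-k-L'>j$ candidates, for a total of $m$.

  \medskip\noindent\emph{Products.}
  For a committee $S$, put $x_a=\mathbf{1}[a\in S]$. A \emph{product}
  is an expression $(x_a-x_b)(x_c-x_d)$, where $a,b,c,d\in Z$ are
  distinct. The negation of a product is also a product. We now
  realize each product by a distribution over votes.

  In a \emph{base vote}, $A$ occupies $I_0$, the set $Z$ occupies
  $P\cup\{p_1,\ldots,p_4\}$ in a uniformly random order, and $O$
  occupies the remaining positions. All admissible committees have the
  same expected score $F$ in a base vote. Define the sign of a base
  vote to be $0$, unless $\{a,b\}$ occupies $\{p_1,p_2\}$ and
  $\{c,d\}$ occupies $\{p_3,p_4\}$. In that case the sign is $+1$ if
  $(a,c)$ is on $(p_1,p_3)$ or on $(p_2,p_4)$, and is $-1$ otherwise.
  We draw a base vote and, if its sign is $-1$, exchange $a$ and $b$.
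  This multiplies the probability of each vote by one plus its sign.
  The expected score of an admissible committee becomes
  \begin{equation}\label{eq:product}
    F+\theta\,(x_a-x_b)(x_c-x_d),\qquad
    \theta=\frac{\E\,\Delta}{M(M-1)(M-2)(M-3)}\ge m^{-4}.
  \end{equation}
  Indeed, if $x_a=x_b$ or $x_c=x_d$, then the four placements with
  nonzero sign cancel in pairs. Otherwise, the other $K'-2$ members of
  $S\cap Z$ occupy a uniformly random subset of $P$, and the four
  placements give the four terms of $\pm\Delta$.

  \medskip\noindent\emph{The objective.}
  For $a\in Z$, let $y_a=x_a$ if $K\le L$, and $y_a=1-x_a$ otherwise.
  Products do not change if we replace $x$ with $y$. Put
  $n_g=\sum_{a\in Z_g}y_a$. Every admissible committee has
  $\sum_gn_g=R$, and we call it \emph{balanced} if $n_g=1$ for all
  $g$. Balanced committees correspond bijectively to assignments of
  signs to all the vertices, that is, to cuts.

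  For a vertex $v$ in a group $g$, let
  $\sigma_v=\sum_\alpha\alpha(v)\,y_{(g,\alpha)}$. This is a sum of
  $q/2$ differences $y_a-y_b$ with $a,b\in Z_g$. Adjacent vertices lie
  in different groups, so
  \[
    H_0=-\sum_{uv\in E(G)}\sigma_u\sigma_v
  \]
  is a sum of at most $m^4$ products. For a balanced committee, $H_0$
  is twice the size of its cut minus $|E(G)|$.

  Next, let $Q$ be the sum of $(y_a-y_b)(y_c-y_d)$ over all ordered
  pairs $(g,h)$ of distinct groups, all ordered pairs $(a,c)$ of
  distinct members of $Z_g$, and all ordered pairs $(b,d)$ of distinct
  members of $Z_h$. It has at most $m^4$ terms. Put
  $\Pi=\sum_gn_g(n_g-1)$. For an admissible committee,
  \begin{align*}
    Q&=\sum_{g\ne h}\Big(q(q-1)\big(n_g(n_g-1)+n_h(n_h-1)\big)
       -2(q-1)^2n_gn_h\Big)\\
     &=2(R-1)q(q-1)\,\Pi-2(q-1)^2(R^2-R-\Pi).
  \end{align*}
  We have $\Pi=0$ for balanced committees and $\Pi\ge2$ for the other
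  admissible ones. So $Q$ is constant on the former, and larger by at
  least $2$ on the latter.

  Now let $H=H_0-2m^4Q$, which is a sum of at most $3m^8$ products.
  Call a committee \emph{optimal} if it is balanced and encodes a
  maximum cut. As $|H_0|\le m^4$, the optimal committees maximize $H$
  among the admissible ones, and every other admissible committee
  falls short by at least $2$.

  \medskip\noindent\emph{Voters.}
  We form a list of distributions. It has one entry for each product
  in $H$, and $W=\lceil2m^4(3m^8B+1)/\delta\rceil$ copies of each of
  the two distributions from Lemma~\ref{lem:forcing}. Let us compare
  committees by their expected scores, summed over the list.
  By~\eqref{eq:product}, an admissible committee that is not optimal
  loses at least $2m^{-4}$ against an optimal one. An inadmissible
  committee gains at most $3m^8B$ on the products and loses at least
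  $3m^8B+1$ on the other entries.

  The list has length at most $\ell=3m^8+2W$. We generate each voter
  independently, by drawing a vote from a uniformly random entry. In
  expectation, each voter then favors every optimal committee over
  every nonoptimal one by at least $\eta=1/(\ell m^4)$. Take
  $n=\lceil20mB^2/\eta^2\rceil$. By Hoeffding's inequality, the
  probability that the average score of some committee deviates from
  its expectation by $\eta/3$ or more is at most
  $2^m\cdot2\exp(-2n\eta^2/(9B^2))<1/4$. If there is no such
  deviation, then every winning committee is optimal.

  The number $n$ does not depend on $G$, and the reduction takes time
  $(mB/\delta)^{O(1)}$. (Generating the votes from random bits adds
  only a negligible error.) Suppose that winner determination has a
  circuit of size $\Sigma$. We repeat the reduction $\poly(N)$ times,
  keep the best cut, and fix random bits that work for all inputs $G$.
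  As $N\le m$, this solves \textsc{Colored Max-Cut} with a circuit of
  size $\Sigma\cdot(mB/\delta)^{O(1)}$. By ETH, this size is at least
  $2^{c_0N}$, and the theorem follows.
\end{proof}

\section{Rules Independent of the Number of Candidates}\label{sec:independent}

We first describe an algorithm that both of our classifications use.
It combines the idea behind the algorithm for
Perfectionist~\cite{plurality} with a standard enumeration of
solutions in order of value~\cite{lawler}. Here and below, scores are
rational and we suppress factors polynomial in their bit length.

\begin{lemma}\label{lem:enumeration}
  Suppose that we can evaluate $f$ in polynomial time, and that $f$
  agrees with a given additive function outside a given list of $D$
  position sets. Then a winning committee can be found in time
  $(1+D)\,\poly(n,m)$.
\end{lemma}

\begin{proof}
  Call a committee \emph{exceptional} if some voter ranks it on a
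  listed position set. There are at most $nD$ such committees, and we
  list them. Every other committee $S$ has total score
  $\sum_{c\in S}b_c$, where $b_c$ is the total additive score of
  candidate $c$.

  We also list the $nD+1$ best committees with respect to this sum (or
  all committees, if there are fewer). To do so, sort the candidates
  by nonincreasing $b_c$. Each committee is reachable from the first
  $k$ candidates by repeatedly replacing a member with the next
  candidate in the order, and such steps do not increase the sum.
  Hence a best-first search lists the committees in the required
  order. This second list contains a best nonexceptional committee, if
  there is one. We evaluate the committees on both lists and output
  the best.
\end{proof}

We say that a rule is \emph{independent of $m$} if, for each $k$, the
functions $f_{m,k}$ are restrictions of one monotone function $f_k$,
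defined on the size-$k$ sets of positive integers and taking
nonnegative integer values. We make no assumption about the form of
$f_k$ or about the size of its values.

Such a function depends only on finitely many positions. Indeed, it
takes finitely many values $v$. By Dickson's lemma, each set
$\{I: f_k(I)\le v\}$ has finitely many minimal elements in the
componentwise order. Let $T\ge k$ bound all their entries. Then there
is a function $h_k$, defined on the subsets of $[T]$ of size at most
$k$, such that $f_k(I)=h_k(I\cap[T])$. Subtracting a constant, we
assume that $h_k(\emptyset)=0$. For our algorithm, we assume that $T$
and $h_k$ are computable from $k$.

\begin{definition}
  Let $s(k)$ be the least size of a set $U$ with
  $h_k(U)\ne\sum_{p\in U}h_k(\{p\})$. The \emph{defect} of the rule is
  $\defect(k)=k-s(k)$. If there is no such set, then $\defect(k)=0$.
\end{definition}

\begin{theorem}\label{thm:independent}
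  Let $\calR_f$ be a committee scoring rule independent of $m$.
  \begin{enumerate}
  \item A winning committee can be found in time
    $F(k)\,m^{\defect(k)}\poly(n,m)$, for a computable function $F$.
  \item Under ETH, there are absolute constants $c,q_0>0$ such that,
    for every fixed $k$ with $\defect(k)\ge q_0$, no algorithm finds a
    winning committee in time $O((nm)^{c\,\defect(k)})$.
  \end{enumerate}
  Thus, under ETH, winner determination is fixed-parameter tractable
  with respect to $k$ if and only if the defect is bounded.
\end{theorem}

\begin{proof}
  If $s(k)$ is undefined, then $f_k$ is additive. Otherwise, put
  $s=s(k)\ge2$ and $q=k-s$. The function $f_{m,k}$ agrees with an
  additive one on all sets $I$ with $|I\cap[T]|<s$. There are at most
  $2^Tm^q$ other sets, so Lemma~\ref{lem:enumeration} gives the first
  claim.

  For the second claim, let $q\ge1$ and let $m$ be large compared to
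  $k$, $T$, and $\max f_k$. Then $f_{m,k}$ is $m$-bounded. Take a set
  $U$ of size $s$ on which additivity fails, and two elements
  $p_1,p_3\in U$. Let $I_0=U\setminus\{p_1,p_3\}$, $p_2=m-1$, $p_4=m$,
  and $P=\{T+1,\ldots,m-2\}$. Since $h_k$ is additive on smaller sets,
  for every $J$ as in Definition~\ref{def:interaction} we have
  \[
    \Delta(J)=h_k(U)-\sum_{p\in U}h_k(\{p\}).
  \]
  This is a nonzero integer, so we have an interaction of shape
  $(q+2,m-T-q)$. We shrink it to $(K,L)=(q+1,m-T-q)$. For large $m$ we
  have $\binom{K+L}{K}\ge m^q$.

  Let $s_0\le s$ be the least size of a set on which $h_k$ is nonzero.
  By monotonicity, $h_k([s_0])>0$. Consider a uniformly random set $I$
  from the window $(s_0-1,0)$. With probability at least $1/2$ we have
  $I\cap[T]=[s_0-1]$, and the score is zero. With probability at least
  $1/m$ we have $s_0\in I$, and the score is positive. So the
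  dispersion is at least $1/m$.

  Since $s_0-1\le k-K$ and $0\le T-s=m-k-L$,
  Theorem~\ref{thm:reduction} applies. For some $n\le m^{3C}$, it
  gives a lower bound of $m^{c_1q-3C}$ on the circuit size. For $q$
  above an absolute constant, this is $(nm)^{\Omega(q)}$. The claim
  follows because algorithms can be simulated by circuits with
  polynomial overhead.
\end{proof}

\begin{example}
  Consider a representation-focused rule, $f_k(I)=\gamma_k(i_1)$, with
  $k\ge2$. We normalize $\gamma_k$ to be eventually zero. If
  $\gamma_k(2)>0$, then additivity fails on $\{1,2\}$ and the defect
  is $k-2$. Otherwise, the rule is SNTV or trivial for this committee
  size.
\end{example}

For a top-$k$-counting rule, $s(k)$ is the least $x$ with
$g_k(x)\ne x\,g_k(1)$. This is the \emph{singularity} of Faliszewski
et al.~\cite{plurality}. They proved that, for $m\ge2k$, a committee
scoring rule satisfies the fixed-majority criterion exactly if it is
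top-$k$-counting, with a nonconstant counting function such that
\begin{equation}\label{eq:majority}
  g_k(k)-g_k(k-b)\ge g_k(a+b)-g_k(a)
  \quad\text{for all } a,b\ge0,\ a+b\le k .
\end{equation}
We can now say which of these rules are tractable.

\begin{corollary}\label{cor:majority}
  Assume ETH, and let $\calR_f$ be a committee scoring rule
  independent of $m$, with polynomial-time computable scores.
  \begin{enumerate}
  \item If $\calR_f$ is top-$k$-counting, then it is polynomial-time
    computable if and only if there is a constant $q$ such that
    $g_k(x)=x\,g_k(1)$ for all $k$ and all $x\le k-q$.
  \item The rule is polynomial-time computable and satisfies the
    fixed-majority criterion for $m\ge2k$ if and only if it is
    top-$k$-counting, with nonconstant counting functions that
    satisfy~\eqref{eq:majority} and the condition in the first item.
  \end{enumerate}
\end{corollary}

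\begin{proof}
  If there is such a $q$, then $f_{m,k}$ agrees with a multiple of the
  Bloc function outside a list of
  $\sum_{t<q}\binom kt\binom{m-k}{t}\le qm^{2q}$ sets, and
  Lemma~\ref{lem:enumeration} applies. Otherwise, the defect is
  unbounded and Theorem~\ref{thm:independent} applies. The second item
  follows from the first one and the quoted characterization.
\end{proof}

\section{Complexity of Decomposable Rules}\label{sec:decomposable}

We now allow the scores to depend on $m$, as the Borda scores do, and
we seek the right exponent for every relation between $m$ and $k$.
Throughout this section $f$ is decomposable, and we assume that the
tables of $\gamma_1,\ldots,\gamma_k$ are computable in time
$\poly(m)$. Unless stated otherwise, probabilities refer to a
uniformly random position set.

\subsection{The Exponent of a Scoring Function}

For a position set $I$, let $X_p=|I\cap[p]|$. A \emph{cell} is a pair
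$(p,t)$ with $1\le t\le k$ and $t\le p<m-k+t$. These are the pairs for
which $X_p$ can take both the values $t-1$ and $t$. We say that $I$
\emph{reaches} the cell if $X_p\ge t$, that is, if $i_t\le p$. The
\emph{weight} of the cell is $w(p,t)=\gamma_t(p)-\gamma_t(p+1)$. It is
the gain from moving the $t$-th member from position $p+1$ to position
$p$, so it is nonnegative. By telescoping,
\begin{equation}\label{eq:cells}
  f(I)=\min f+\sum_{(p,t)}w(p,t)\,\mathbf{1}[X_p\ge t].
\end{equation}
A cell is \emph{active} if its weight is positive. A cell $(p,t)$ is a
\emph{kink} if $(p,t+1)$ is a cell with a different weight.

A family of decomposable functions is \emph{polynomially scaled} if
each $f_{m,k}$ can be multiplied by a positive number so that
$\max f-\min f\le\poly(m)$, and so that all nonzero weights and all
nonzero differences $w(p,t+1)-w(p,t)$ have absolute value at least
one. This covers all decomposable families with polynomially bounded
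integer scores, as well as the harmonic weights of PAV.

\begin{definition}
  Let $\mu$ be the least value of $f$ with $\Pr[f\le\mu]\ge1/2$. We
  use the following three statistics:
  \begin{enumerate}
  \item $d$ is the least number of values of $f$ that must be changed
    to obtain an additive function;
  \item $u$ is the number of position sets with $f(I)>\mu$;
  \item $\eps=\Pr[f\ne\mu]$.
  \end{enumerate}
  The \emph{exponent} $\kappa(f)$ is the least real $\kappa\ge1$ such
  that
  \[
    d\le(m/\eps)^{\kappa}\qquad\text{and}\qquad\min(d,u)\le m^{\kappa}.
  \]
  If $f$ is constant, we put $\kappa(f)=1$.
\end{definition}

\begin{theorem}\label{thm:decomposable}
  Let $\calR_f$ be a decomposable committee scoring rule.
  \begin{enumerate}
  \item A winning committee can be found in time
    $(nm)^{O(\kappa(f_{m,k}))}$.
  \item Suppose that the rule is polynomially scaled and that ETH
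    holds. Then there are constants $c,\kappa_0>0$ such that, whenever
    $\kappa(f_{m,k})\ge\kappa_0$, there is an $n$ for which winner
    determination with $m$ candidates, committee size $k$, and $n$
    voters requires circuits of size $(nm)^{c\,\kappa(f_{m,k})}$.
  \end{enumerate}
\end{theorem}

We prove the theorem after two structural lemmas. Let
\[
  N(p,t)=\binom pt\binom{m-p}{k-t}
\]
be the number of position sets with $X_p=t$. For each $p$, this
sequence is unimodal in $t$. We fix a mode $t_p$ and note that
$N(p,t_p)\ge\binom mk/m$. Let $D$ be the maximum of $N(p,t)$ over the
kinks, or zero if there are none. The first lemma says that the kinks
measure the distance from additivity.

\begin{lemma}\label{lem:kinks}
  The following statements hold.
  \begin{enumerate}
  \item In time $(1+D)\poly(m)$ we can find an additive function and a
    list of at most $m^2D$ position sets outside of which it agrees
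    with $f$.
  \item We have $D/m^2\le d\le m^2D$.
  \item If $|w(p,t+1)-w(p,t)|\ge1$, then $f$ has interactions of
    shapes $(t+1,\,p-t+1)$ and $(k-t+1,\,m-p-k+t+1)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By~\eqref{eq:cells}, $f=\min f+\sum_{p<m}G_p(X_p)$, where the
  increments of $G_p$ are the weights $w(p,t)$. Replace each $G_p$
  with the affine function that agrees with it at $t_p$ and at one
  feasible neighbor of $t_p$. The result is additive. If the two
  functions differ at $x$, then there is a kink $(p,t)$ with $t$
  between $t_p$ and $x$, inclusive. By unimodality, $N(p,x)\le D$. We
  list all the sets with $X_p=x$, for all such pairs $(p,x)$. This
  proves the first item and the bound $d\le m^2D$.

  Now let $(p,t)$ be a kink, so that $2\le p\le m-2$. Take
  $(p_1,p_2,p_3,p_4)=(1,m,p,p+1)$. If $J$ has $t-1$ elements in
  $\{2,\ldots,p-1\}$ and $k-t-1$ elements in $\{p+2,\ldots,m-1\}$,
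  then
  \[
    \Delta(J)=w(p,t+1)-w(p,t)\ne0 .
  \]
  For an additive function this expression vanishes, so one of the
  four values in $\Delta(J)$ must be changed. Different sets $J$ give
  disjoint quadruples, and hence
  \[
    d\ge\binom{p-2}{t-1}\binom{m-p-2}{k-t-1}\ge\frac{N(p,t)}{m^2}.
  \]
  For the last item, let $P$ be one of the two intervals, and let
  $I_0$ be a subset of the other one of the required size.
\end{proof}

The second lemma describes functions that are almost constant. Call an
active cell $(p,t)$ a \emph{bonus} if $t>t_p$, and a
\emph{requirement} if $t\le t_p$. Let $D^+$ be the maximum of $N(p,t)$
over the bonuses, or zero if there are none. Let $\xi$ be the expected
number of requirements that a random position set does not reach.

\begin{lemma}\label{lem:rare}
  Suppose that $\eps\le m^{-6}$. Then the following statements hold.
  \begin{enumerate}
  \item We have $\xi\le m^5\eps/4\le1/8$.
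  \item If $I$ reaches all the requirements and some bonus, then
    $f(I)>\mu$.
  \item We have $D^+/2\le u\le m^2D^+$.
  \item If $D^+>0$, then it is attained at a bonus $(p,t)$ such that
    $(p,t-1)$ is a kink. Moreover, $D^+\le D$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $(p,t)$ be active. Exchanging the positions $p$ and $p+1$
  matches the sets with $X_p=t$, $p\in I$, and $p+1\notin I$ to the
  sets with $X_p=t-1$, $p\notin I$, and $p+1\in I$. Matched sets have
  different scores, so there are at most $\eps\binom mk$ pairs. The
  matching covers at least a $1/m^2$ fraction of the sets with
  $X_p=t$, and likewise for $X_p=t-1$. Therefore
  \begin{equation}\label{eq:rare}
    \max\{N(p,t-1),\,N(p,t)\}\le m^2\eps\binom mk .
  \end{equation}
  By unimodality, a given bonus is reached, and a given requirement is
  missed, with probability at most $m^3\eps$. There are
  $k(m-k)\le m^2/4$ cells, which gives the first item.

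  In the same way, with probability at least $7/8$ a set reaches all
  the requirements and no bonus. By~\eqref{eq:cells}, all these sets
  have the same score, which must be $\mu$. This gives the second
  item. It also shows that a set with $f(I)>\mu$ reaches some bonus,
  so $u\le m^2D^+$ by unimodality.

  The probability of reaching all the requirements, conditioned on
  $X_p=x$, is nondecreasing in $x$. To see this, move a random member
  from outside $[p]$ to a random free position in $[p]$. Hence at
  least $7/8$ of the sets that reach a given bonus also reach all the
  requirements. By the second item, $u\ge D^+/2$.

  Finally, by unimodality, $D^+$ is attained at a bonus $(p,t)$ that
  has the least $t$ among the bonuses with this $p$.
  By~\eqref{eq:rare}, $N(p,t-1)<N(p,t_p)$, so $t-1>t_p$. Thus
  $(p,t-1)$ is a cell, and by the choice of $t$ it is not active. So
  it is a kink, and $D\ge N(p,t-1)\ge D^+$.
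\end{proof}

\subsection{Matching Upper and Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:decomposable}]
  Write $f=f_{m,k}$ and $\kappa=\kappa(f)$.

  \medskip\noindent\emph{Upper bound.}
  We combine two algorithms. The first is given by
  Lemmas~\ref{lem:enumeration} and~\ref{lem:kinks}, and runs in time
  $(1+D)\poly(n,m)$.

  The second applies if $n\xi<1$. For a random committee, the expected
  number of missed requirements, summed over the voters, is then less
  than one. Its conditional expectations, given decisions about some
  of the candidates, are sums of hypergeometric probabilities. So the
  method of conditional expectations finds, in polynomial time, a
  committee $S_0$ that reaches all the requirements in every vote.
  By~\eqref{eq:cells}, any better committee must reach a bonus in some
  vote. There are at most $nm^2D^+$ such committees. We list them and
  compare them with $S_0$, in time $(1+D^+)\poly(n,m)$.

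  We can compute $D$, $D^+$, and $\xi$ in polynomial time. We run the
  second algorithm if $n\xi<1$ and $D^+\le D$, and the first one
  otherwise. If $\eps\ge1/(nm^6)$, then
  \[
    D\le m^2d\le m^2(m/\eps)^\kappa\le m^2(nm^7)^\kappa,
  \]
  and either choice is fast enough. If $\eps<1/(nm^6)$, then
  Lemma~\ref{lem:rare} shows that we run the second algorithm, and
  that $D^+\le\min(D,2u)\le m^2\min(d,u)\le m^{\kappa+2}$.

  \medskip\noindent\emph{Lower bound.}
  We scale $f$ as in the definition of a polynomially scaled family.
  Then $f$ is $\poly(m)$-bounded, and the last item of
  Lemma~\ref{lem:kinks} applies to every kink. Let $\kappa>4$. By the
  minimality of $\kappa$, either $d=(m/\eps)^\kappa$ or
  $\min(d,u)=m^\kappa$. If the latter holds and $\eps>m^{-6}$, then
  $d\ge(m/\eps)^{\kappa/7}$. So it suffices to consider two cases.

  \begin{description}
  \item[Case 1: $d\ge(m/\eps)^{\kappa/7}$.] Put $z=m/\eps$. Some kink
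    $(p,t)$ has $N(p,t)\ge z^{\kappa/7-2}$. One of the two factors of
    $N(p,t)$ is at least its square root. Hence one of the two
    interactions from Lemma~\ref{lem:kinks} has
    $\binom{K+L}{K}\ge z^{\kappa/14-1}$. The dispersion of the window
    $(0,0)$ is at least
    \[
      \Pr[f>\mu]\Pr[f\le\mu]+\Pr[f<\mu]\Pr[f\ge\mu]\ge\eps/2 .
    \]

  \item[Case 2: $u\ge m^\kappa$ and $\eps\le m^{-6}$.] Put $z=m$. Take
    the bonus $(p,t)$ from the last item of Lemma~\ref{lem:rare}, for
    which $N(p,t)\ge m^{\kappa-2}$. Let $(K,L)$ be one of the pairs
    $(t,\,p-t)$ and $(k-t,\,m-p-k+t)$, chosen so that
    $\binom{K+L}{K}\ge m^{\kappa/2-1}$. This exceeds $m$, so
    $K,L\ge2$. Shrinking one of the interactions of the kink
    $(p,t-1)$, we get an interaction of shape $(K,L)$.

    The window $(0,0)$ may now have tiny dispersion, so we look for
    another one. Every set in the window $(k-K,\,m-k-L)$ reaches
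    $(p,t)$. For the first choice of $(K,L)$, this is because the set
    misses just $L$ of the first $k+L\ge p$ positions. For the second
    choice, it is because the set contains $[t]$. We apply
    Lemma~\ref{lem:promotion} with $Y=\emptyset$ to the indicator of
    reaching all the requirements, and average over the prescribed
    intersections. It follows that a random set from this window
    reaches all the requirements with probability at least $7/8$. So
    the event $f>\mu$ has probability at least $7/8$ in this window,
    whereas in the window $(0,0)$ it has probability at most $1/2$.

    Let us go from $(0,0)$ to $(k-K,\,m-k-L)$, increasing one
    coordinate by one at a time. Each window contains the next one,
    which makes up at least a $1/m$ fraction of it. Consider the
    window just before the probability of $f>\mu$ first exceeds $1/2$.
    There this probability lies in $[\frac1{2m},\frac12]$, so the
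    dispersion is at least $1/(2m)$.
  \end{description}

  In both cases we have a number $z\ge m$, an interaction with
  $\binom{K+L}{K}\ge z^{\kappa/14-1}$, and a window $(i,j)$ with
  $i\le k-K$, $j\le m-k-L$, and dispersion at least $1/(2z)$. By
  Theorem~\ref{thm:reduction}, for some $n\le z^{O(1)}$, winner
  determination needs circuits of size $z^{c_1\kappa/14-O(1)}$. The
  hidden constants depend only on the polynomial in the scaling
  assumption. For large enough $\kappa$, this bound is
  $(nm)^{\Omega(\kappa)}$.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
  Assume ETH. A polynomially scaled decomposable rule is
  polynomial-time computable if and only if there is a constant
  $c\ge1$ such that each $f_{m,k}$ satisfies at least one of the
  following conditions:
  \begin{enumerate}
  \item[(i)] $d\le m^c$ \ (it is almost additive);
  \item[(ii)] $u\le m^c$ and $d\,\eps^c\le1$ \ (it is almost constant).
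  \end{enumerate}
\end{corollary}

\begin{proof}
  By Theorem~\ref{thm:decomposable}, the rule is polynomial-time
  computable exactly if its exponents are bounded. Each of the two
  conditions gives $\kappa\le c$. Conversely, suppose that
  $\kappa\le b$ and $d>m^{2b}$. Then $u\le m^b$, and
  $d\,\eps^b\le m^b<\sqrt d$. So (ii) holds with $c=2b$.
\end{proof}

The next two examples show that the exponent is easy to evaluate.

\begin{example}
  Let $2\le k\le m/2$. For the Chamberlin--Courant rule, $(2,1)$ is a
  kink. For $\alpha_k$-PAV, all the cells $(k,t)$ with $t<k$ are
  kinks. In both cases $D\ge\binom mk/m^2$, and so
  $d\ge\binom mk/m^4$. Constant functions are additive, so
  $\eps\ge d/\binom mk\ge m^{-4}$. Hence
  $\kappa=\Theta(\log\binom mk/\log m)$. Under ETH, exhaustive search
  is optimal for these rules up to a polynomial, whatever the relation
  between $m$ and $k$ in this range.
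\end{example}

\begin{example}
  Consider $\alpha_k$-CC with $k\ge2$ and $m\ge3k$. Its only kink is
  $(k,1)$, so $\log D=\Theta(k\log(m/k))$. The score is zero with
  probability $\binom{m-k}{k}/\binom mk=2^{-\Theta(k^2/m)}$. If this
  is below $1/2$, then it equals $\eps$, and $u=0$. Otherwise,
  $k^2/m=O(1)$ and $\eps\ge1/m$. In both cases,
  \[
    \kappa=\Theta\left(1+\frac{k\log(m/k)}{\log m+k^2/m}\right).
  \]
  For $m=xk$ with $3\le x\le k/\log k$, this is $\Theta(x\log x)$. So
  the rule, which is NP-hard in general~\cite{plurality}, is
  polynomial-time computable when $x$ is bounded, even though it is
  exponentially far from additive. This shows that condition (ii)
  cannot be omitted.
\end{example}

Some assumption about the scale of the scores is necessary for the
lower bound. Add $m2^m$ times the Perfectionist function to the
Chamberlin--Courant function. This changes a single value, so it
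hardly affects the exponent. Yet the new rule is polynomial-time
computable. If $n<2^m$, then the favorite committee of some voter
wins, and if $n\ge2^m$, then exhaustive search takes polynomial time.
Theorem~\ref{thm:independent} needs no such assumption because there
the scores cannot grow with $m$.

\section{Conclusions and Further Research}

Assuming ETH, we have determined the complexity of winner
determination for all committee scoring rules that are independent of
the number of candidates, and for all polynomially scaled decomposable
rules. Two simple algorithms turned out to be optimal, up to a
constant factor in the exponent. One corrects a weakly separable rule
on a list of exceptions. The other avoids all the penalties and then
examines the bonuses. In particular, among the rules independent of
$m$, the tractable ones that satisfy the fixed-majority criterion are
obtained from multiples of Bloc (possibly the zero multiple) by
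changing the scores of committees that miss only boundedly many of a
voter's top $k$ candidates.

We have not classified the rules that depend on $m$ and are not
decomposable. Theorem~\ref{thm:reduction} applies to them, but their
failures of additivity may cancel on average, and then our sampling
argument does not detect them. It would also be interesting to make
the reduction deterministic, and to find a classification of similar
generality for approximation algorithms.

\end{document}
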